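\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Bt}{\mathcal{B}_\theta}
\newcommand{\Mt}{\mathcal{M}_\theta}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Vt}{V_\theta(0)}
\newcommand{\Lt}{L_\theta(0)}
\newcommand{\Bz}{\mathrm{B}_\theta(0)}
\newcommand{\Gl}{\mathrm{G}^{\mathrm{low}}_\theta}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\phi}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
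\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Symmetric Crystals for $\gl_\infty$ via Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto and Kashiwara showed that their module $\Vt$ for $\gl_\infty$
has a crystal basis and a global basis. We give a short elementary
proof. The module is built on an orthogonal basis indexed by symmetric
matrices, and the crystal basis is deduced from orthogonality by an
eigenvector argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ariki's proof \cite{A} of the Lascoux--Leclerc--Thibon conjecture
\cite{LLT} matches the simple modules of affine Hecke algebras of
type A with the upper global basis of $U_q^-$. Enomoto and Kashiwara
\cite{EK1} proposed a counterpart in type B, where $U_q^-$ is replaced
by a module $V_\theta(\lambda)$ attached to a Dynkin diagram with an
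involution $\theta$. The existence of a crystal basis and a global
basis of $V_\theta(\lambda)$ was part of their conjecture. They
established it in \cite{EK2} for $\gl_\infty$ and $\lambda=0$.

Our aim is to give a simpler proof of that result.

We label the simple roots $\al_a$ of $\gl_\infty$ by $a\in\Z$; our
vertex $a$ is the odd integer $1-2a$ of \cite{EK2}. Thus
$(\al_a,\al_b)=2\delta_{ab}-\delta_{|a-b|,1}$ and $\theta(a)=1-a$. Put
$\K=\Q(q)$ and $\A=\Q[q,q^{-1}]$, and let $\A_0\subset\K$ be the local
ring at $q=0$. The $\K$-algebra $\Bt=\Bt(\gl_\infty)$ has generators
$E_a,F_a,T_a^{\pm1}$ $(a\in\Z)$ and relations
\begin{enumerate}[(R1)]
\item $T_aT_b=T_bT_a$ and $T_{\theta(a)}=T_a$,
\item $T_aE_bT_a^{-1}=q^{(\al_a+\al_{\theta(a)},\al_b)}E_b$ and
$T_aF_bT_a^{-1}=q^{-(\al_a+\al_{\theta(a)},\al_b)}F_b$,
\item $E_aF_b=q^{-(\al_a,\al_b)}F_bE_a+\delta_{ab}+\delta_{\theta(a),b}T_a$,
\item the quantum Serre relations for the $E_a$ and for the $F_a$.
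\end{enumerate}
By definition, $\Vt$ is the irreducible $\Bt$-module generated by a
vector $\vac$ with $E_a\vac=0$ and $T_a\vac=\vac$ for all $a$. The
modified root operators $\tE_a,\tF_a$ act on it
(\S\,\ref{ss:boson}). The vectors $\tF_{a_1}\cdots\tF_{a_n}\vac$ span
an $\A_0$-module $\Lt$, and their classes form a subset $\Bz$ of
$\Lt/q\Lt$.

\begin{thm*}[\cite{EK2}; Theorem~\ref{th:crystal} below]\leavevmode
\begin{enumerate}[{\rm(i)}]
\item $\Lt$ is stable under all $\tE_a$ and $\tF_a$.
\item $\Bz$ is a basis of $\Lt/q\Lt$.
\item $\tF_a\Bz\subset\Bz$ and $\tE_a\Bz\subset\Bz\sqcup\{0\}$.
\item For $b\in\Bz$ we have $\tE_a\tF_ab=b$, and also $\tF_a\tE_ab=b$
unless $\tE_ab=0$.
\end{enumerate}
\end{thm*}

Let $\Vt_\A$ be the $\A$-span of the vectors
$F_{a_1}^{(k_1)}\cdots F_{a_n}^{(k_n)}\vac$. The bar involution of
$\Vt$ is semilinear for $q\mapsto q^{-1}$, fixes $\vac$ and commutes
with the $F_a$.

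\begin{thm*}[\cite{EK2}; Theorem~\ref{th:global} below]
Each $b\in\Bz$ has exactly one bar-invariant lift $\Gl(b)$ in
$\Lt\cap\Vt_\A$. These lifts form a basis of $\Lt$ over $\A_0$, of
$\Vt_\A$ over $\A$, and of $\Vt$ over $\K$.
\end{thm*}

We also prove the finer statements of \cite[Theorems 4.15 and
5.5]{EK2}: the presentation of $\Vt$, its PBW basis, the explicit
crystal structure, and the triangularity of the global basis. The
existence of $\Vt$ and of its bar involution is proved along the way.

The proof in \cite{EK2} computes the actions of $E_a$ and $F_a$ on the
PBW basis by straightening in $U_q^-$. It then checks a crystal
criterion with twelve conditions against both sets of coefficients, and
finally computes the conjugates of PBW monomials. Enomoto \cite{E}
treated arbitrary symmetric Cartan matrices, using perverse sheaves
together with the same criterion. Varagnolo and Vasserot \cite{VV}
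proved the conjectures on Hecke algebras through Ext-algebras of such
sheaves. Prze\'zdziecki \cite{P} simplified the construction of the PBW
and global bases by means of shuffles and Lyndon words. These later
papers have a wider scope than ours.

Our proof has three steps. First, we write $\theta$-restricted
multisegments as symmetric matrices. All the $F_a$ are then given by the
single formula \eqref{eq:F}, which we take as a definition, and $E_a$ is
defined as the transpose of $F_a$ for a diagonal form. Relation (R3) is
one short cancellation, and no straightening is needed. Second, a vector
$F_a^{(k)}u$ with $E_au=0$ is an eigenvector of $E_aF_a$. Modulo $q$,
orthogonality removes its components with $\eps_a>k$, and the eigenvalue
equation removes those with $\eps_a<k$. This gives a criterion with
three conditions, all on $F_a$ (Theorem~\ref{th:criterion}). Third, the
global basis comes from a triangular family of monomials. The only
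outside results used are the $q$-boson decomposition, Serre's
presentation of triangular matrices, and the classical PBW theorem.

Several ideas are borrowed. Formula \eqref{eq:F} is a rewriting of
\cite[Theorems 3.21 and 3.23]{EK2}, and the crystal of
\S\,\ref{ss:comb} is theirs. Condition (c) of our criterion was
suggested by the decomposition $B=B'\cup B''$ in
\cite[Theorem 4.8]{EK2}. The use of a bilinear form to control crystal
lattices goes back to \cite{K,L}, and an orthogonal basis is to be
expected from Young's Hall module \cite{Y}. The matrix calculus and the
monomials are in the style of \cite{BLM}; for quantum symmetric matrices
see \cite{N}. The last step of Theorem~\ref{th:global} is the algorithm
of \cite{LLT}.

\section{General definitions}

We write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $F^{(k)}=F^k/[k]!$. For
$f,g\in\K$, $\ord f$ is the order of $f$ at $q=0$, and $f\sim g$ means
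$f\in(1+q\A_0)g$. Thus $[n]\sim q^{1-n}$ for $n>0$. The symbol
$\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.

\subsection{Modified root operators}\label{ss:boson}
Let $W=\bigoplus_{r\in\Z}W_r$ be a $\K$-vector space with
$\dim W_r<\infty$, and $W_r=0$ for $r\ll0$. Let $E,F$ be operators of
degrees $-1,1$ with $EF=q^{-2}FE+1$. Then $F$ is injective and
\begin{equation}\label{eq:boson}
W=\bigoplus_{k\ge0}F^{(k)}\Ker E,\qquad
EF^{(k+1)}u=q^{-k}F^{(k)}u\quad(u\in\Ker E);
\end{equation}
see \cite[\S\,3]{K}. For $u\in\Ker E$ one sets
$\tF F^{(k)}u=F^{(k+1)}u$, $\tE F^{(k+1)}u=F^{(k)}u$ and $\tE u=0$.
The pair $E_a,F_a$ gives $\tE_a,\tF_a$.

\subsection{The algebra $\Bt$}
The universal module generated by a vector $\vac$ with $E_a\vac=0$ and
$T_a\vac=\vac$ is spanned by the vectors $F_{a_1}\cdots F_{a_n}\vac$.
These are joint eigenvectors of the $T_a$, with eigenvalues not all $1$
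when $n>0$. So this module has at most one irreducible quotient, and to
identify $\Vt$ it suffices to exhibit one.

\begin{lem}\label{lem:serre}
Assume {\rm(R1)--(R3)}, and let $S$ be the left-hand side of a Serre
relation for the $F_b$. Then $E_aS=q^nSE_a$ for some $n\in\Z$.
\end{lem}

\begin{proof}
Moving $E_a$ and $T_a$ to the right gives
$E_aS=q^nSE_a+S'+q^{n'}S''T_a$. Here $S'$ arises by deleting one letter
$F_a$ in all possible ways, with the factor $q^{-(\al_a,\gamma)}$, where
$\gamma$ is the sum of the roots of the letters to its left. Likewise
$S''$ arises by deleting $F_{\theta(a)}$, with the factor
$q^{-(\al_{\theta(a)},\gamma)}$ formed from the letters to its right.
For $S=F_bF_c-F_cF_b$ $(|b-c|>1)$ and for
$S=F_b^2F_c-[2]F_bF_cF_b+F_cF_b^2$ $(|b-c|=1)$, inspection gives
$S'=S''=0$.
\end{proof}

\section{PBW basis of $\Vt$}

\subsection{Multisegments as symmetric matrices}

\begin{dfn}
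$\Mt$ is the set of families $m=(m_{ac})_{a,c\in\Z,\;a+c>0}$ of
non-negative integers, almost all zero, with $m_{ac}=m_{ca}$ and
$m_{aa}$ even.
\end{dfn}

Let $u_{ac}=u_{ca}$ be the sum of the matrix units at $(a,c)$ and
$(c,a)$, and put $u_{ac}=0$ if $a+c=0$. Every $m\in\Mt$ is uniquely a
sum $\sum_{a\le c}n_{ac}u_{ac}$. Reading $u_{ac}$ $(a\le c)$ as the
segment $\langle1-2a,2c-1\rangle$ identifies $\Mt$ with the set of
$\theta$-restricted multisegments of \cite{EK2}. Put
\[
|m|=\sum_{a\le c}(a+c)n_{ac},\qquad
\wt(m)=-\sum_{a,c}m_{ac}(\al_{1-c}+\dots+\al_a).
\]
Each weight is $\theta$-invariant and is taken by finitely many $m$. In
terms of the row sums $r_a=\sum_cm_{ac}$,
\begin{equation}\label{eq:wt}
(\al_a,\wt(m))=r_{a-1}-r_a+r_{-a}-r_{1-a}.
\end{equation}

For $c\ge1-a$, an \emph{arrow $m\to m'$ of type $(a,c)$} is a pair in
$\Mt$ with
\[
m'=m+u_{ac}-u_{a-1,c}.
\]
It raises $|m|$ by $1$ and lowers $\wt(m)$ by $\al_a+\al_{\theta(a)}$.
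Set
\[
H_{ac}(m)=\sum_{d>c}(m_{a-1,d}-m_{ad}),\qquad
\beta_a(d)=\delta_{da}-\delta_{d,a-1}.
\]
An arrow of type $(b,d)$ adds
$\beta_b(x)\delta_{yd}+\delta_{xd}\beta_b(y)$ to $m_{xy}$. Hence it
changes $H_{ac}$ by
\begin{equation}\label{eq:shift}
-(\al_a,\al_b)\chi(d>c)-\beta_a(d)\delta_{c,b-1}.
\end{equation}

\subsection{The operators $E_a$, $F_a$}
Let $V$ be the $\K$-vector space with basis $\{P(m)\}_{m\in\Mt}$, and
put $\vac=P(0)$. Give $V$ the symmetric form for which this basis is
orthogonal and $(P(m),P(m))$ equals
\[
\nu(m)=(1-q^2)^{|m|}\prod_{a\le c}\prod_{s=1}^{n_{ac}}
\bigl(1-q^{2s(1+\delta_{ac})}\bigr)^{-1}\sim1.
\]

\begin{dfn}
Set $T_aP(m)=q^{(\al_a,\wt(m))}P(m)$ and
\begin{equation}\label{eq:F}
F_aP(m)=\sum_{c\ge1-a}\ \sum_{m\to m'\text{ of type }(a,c)}
q^{H_{ac}(m)}[m'_{ac}]\,P(m').
\end{equation}
Let $E_a$ be the transpose of $F_a$.
\end{dfn}

We regard $H_{ac}$ as a diagonal operator. For $a+c>0$ define
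\begin{gather*}
N_{ac}P(m)=m_{ac}P(m),\qquad D_{ac}P(m)=P(m-u_{ac}),\\
X_{ac}P(m)=[m_{ac}+1+\delta_{ac}]\,P(m+u_{ac}),
\end{gather*}
where $P(m)=0$ for $m\notin\Mt$, and put $D_{a,-a}=1$. Operators
belonging to different unordered pairs $\{a,c\}$ commute. For $a+c>0$ we
have $X_{ac}D_{ac}=[N_{ac}]$ and
$D_{ac}X_{ac}=[N_{ac}+1+\delta_{ac}]$. Now \eqref{eq:F} reads
\[
F_a=\sum_{c\ge1-a}F_{a,c},\qquad F_{a,c}=X_{ac}D_{a-1,c}\,q^{H_{ac}}.
\]

\subsection{Commutation relations}

\begin{prop}\label{prop:rel}
The operators $E_a,F_a,T_a$ on $V$ satisfy {\rm(R1)--(R3)}.
\end{prop}

\begin{proof}
Only (R3) needs an argument. To treat the boundary $c=1-a$ like the other
columns, we compute in a larger space $\widehat V$, whose basis matrices
also carry arbitrary integer entries $m_{a,-a}=m_{-a,a}$, almost all
zero. There $u_{a,-a}$ is a genuine sum of two matrix units. Define
$N_{ac},D_{ac},X_{ac}$ for $a+c=0$ by the formulas above, with one
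change: \emph{for an antidiagonal entry, or such an entry plus a
constant, $[n]$ means $q^{-n}/(q^{-1}-q)$.} With either meaning,
\begin{equation}\label{eq:qn}
q^{-1}[n+1]-[n]=q^{-n-1}.
\end{equation}
Now $H_{ac}$ is defined for $c\ge-a$, and \eqref{eq:shift} still holds.
The map $\widehat V\to V$ that forgets the antidiagonal commutes with
the $F_{a,c}$. It also carries $\sum_{c\ge1-a}E_{a,c}$ to $E_a$, where
\[
E_{a,c}=(q-q^3)X_{a-1,c}D_{ac}\,q^{H_{a,c-1}}.
\]
Indeed, an arrow of type $(a,c)$ satisfies
$H_{a,c-1}(m')=H_{ac}(m)+m_{a-1,c}-m'_{ac}-1$. So the coefficient of
$P(m)$ in $E_{a,c}P(m')$ is
\[
q^{H_{ac}(m)+1-m'_{ac}}(1-q^{2m_{a-1,c}})
=q^{H_{ac}(m)}[m'_{ac}]\,\nu(m')/\nu(m),
\]
where the factor in parentheses is absent if $c=1-a$.

Fix $a,b$. For $c\ge1-a$ and $d\ge1-b$ put
$C_{cd}=E_{a,c}F_{b,d}-q^{-(\al_a,\al_b)}F_{b,d}E_{a,c}$. By
\eqref{eq:shift},
\begin{multline*}
C_{cd}=(q-q^3)q^{-(\al_a,\al_b)\chi(d\ge c)}
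\Bigl(q^{-\beta_a(d)\delta_{cb}}X_{a-1,c}D_{ac}\cdot X_{bd}D_{b-1,d}\\
-q^{\beta_b(c)\delta_{d,a-1}}X_{bd}D_{b-1,d}\cdot X_{a-1,c}D_{ac}\Bigr)
q^{H_{a,c-1}+H_{bd}}.
\end{multline*}
The two powers of $q$ in the parentheses agree and the two factors
commute, so that $C_{cd}=0$, except possibly when
\[
(c,d)=(b,a),\qquad(c,d)=(b-1,a-1),\qquad\text{or}\quad a=b,\ c=d.
\]
The first pair occurs if and only if $a+b\ge1$, and the second if and
only if $a+b\ge2$. For $a+b\ge1$ put $J=H_{a,b-1}+H_{ba}-N_{ab}$. Since
$N_{a,b-1}=N_{b-1,a}$, we also have
\begin{equation}\label{eq:J}
J=H_{a,b-2}+H_{b,a-1}-N_{a-1,b-1}\qquad\text{if }a+b\ge2.
\end{equation}

\smallskip\noindent
\textbf{Case 1: $a\ne b$.} By \eqref{eq:qn},
\[
C_{ba}=(q-q^3)q^{-(\al_a,\al_b)\chi(a>b)}X_{a-1,b}D_{a,b-1}\,q^{J-1}.
\]
If $a+b\ge2$, then \eqref{eq:qn} and \eqref{eq:J} give
$C_{b-1,a-1}=-C_{ba}$. So $\sum C_{cd}=0$ unless $a+b=1$.

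If $a+b=1$, only $C_{ba}$ remains. Here
$-(\al_a,\al_b)\chi(a>b)=\delta_{a1}$, and
$J=N_{a-1,1-a}+(\al_a,\wt)$ by \eqref{eq:wt}. The operator
$X_{a-1,b}D_{a,b-1}$ moves only antidiagonal entries, with coefficient
$q^{-N_{a-1,1-a}-1-\delta_{a1}}/(q^{-1}-q)$. Hence $C_{ba}$ induces
$T_a$ on $V$.

\smallskip\noindent
\textbf{Case 2: $a=b$.} Writing $k=N_{ac}$ and $l=N_{a-1,c}$, we have
\begin{multline*}
C_{cc}=(q^{-1}-q)\Bigl(q^{-\delta_{ca}}[k+1+\delta_{ca}][l]\\
-q^{-\delta_{c,a-1}}[l+1+\delta_{c,a-1}][k]\Bigr)q^{H_{a,c-1}+H_{ac}}.
\end{multline*}
The columns $c=a$ and $c=a-1$ both occur or both do not. By
\eqref{eq:qn} and \eqref{eq:J}, erasing the Kronecker deltas changes
$C_{aa}$ and $C_{a-1,a-1}$ by the opposite amounts
$\mp(q^{-1}-q)[N_{a-1,a}]q^{J-2}$. So we may erase them. Since
$H_{a,c-1}=H_{ac}+l-k$, the term $C_{cc}$ then becomes
$q^{2H_{ac}}-q^{2H_{a,c-1}}$ for $c>1-a$, and $q^{2H_{ac}}$ for $c=1-a$.
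The sum telescopes to $1$.
\end{proof}

\subsection{Identification with $\Vt$}
Define root vectors by $Y_{1-c,c}=F_{1-c}$ and
$Y_{ac}=F_aY_{a-1,c}-qY_{a-1,c}F_a$ for $1-c<a\le c$. Put
\[
P_\theta(m)=\prod_{a\le c}
\frac{Y_{ac}^{\,n_{ac}}}{\prod_{s=1}^{n_{ac}}[s(1+\delta_{ac})]},
\]
with $c$ decreasing from left to right and, for fixed $c$, with $a$
increasing. These are the PBW elements of \cite{EK2}. (There the
$q$-commutators are nested from the other end. The result is the same,
because distant $F_a$ commute.)

\begin{lem}\label{lem:pbw}
$P_\theta(m)\vac=P(m)$ for all $m\in\Mt$.
\end{lem}

\begin{proof}
It suffices to show that
$Y_{ac}=X_{ac}\,q^{-\sum_{1-c\le b<a}N_{bc}}$ on the span of those
$P(m)$ whose non-zero entries have both indices $\le c$. This span is
stable under $F_a$ for $1-c\le a\le c$. On it $H_{ac}=0$, and
$F_{a,d}=0$ for $d>c$. The case $a=1-c$ follows.

Let $a>1-c$, and let $Y=X_{a-1,c}q^{-\Sigma}$, with
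$\Sigma=\sum_{b<a-1}N_{bc}$, be the formula for $Y_{a-1,c}$. For $d<c$
put $\eta=\chi(a=c,\ d<a-1)$. Then $Y$ raises $H_{ad}$ by $1-\eta$, and
$F_{a,d}$ raises $\Sigma$ by $\eta$. So $F_{a,d}Y=qYF_{a,d}$. Only
$d=c$ remains, and
\[
F_{a,c}Y-qYF_{a,c}
=X_{ac}\bigl([N_{a-1,c}+1]-q[N_{a-1,c}]\bigr)q^{-\Sigma}
=X_{ac}\,q^{-N_{a-1,c}-\Sigma}.\qedhere
\]
\end{proof}

Let $U_q^-$ be the $\K$-algebra generated by the $F_a$ subject to the
Serre relations.

\begin{thm}\label{th:pbw}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item $V$ is an irreducible $\Bt$-module. Thus $V=\Vt$, and
$\{P_\theta(m)\vac\}_{m\in\Mt}$ is an orthogonal basis of $\Vt$.
\item The map $U_q^-/\sum_aU_q^-(F_a-F_{\theta(a)})\to\Vt$,
$x\mapsto x\vac$, is an isomorphism. In particular, the bar involution
of $\Vt$ exists.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:pbw}, $P(m)\in\sum_aF_aV$ for $m\neq0$. So a
vector killed by all $E_a$ is orthogonal to these $P(m)$, and lies in
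$\K\vac$. Let $S$ be as in Lemma~\ref{lem:serre}. By induction on $|m|$,
every $E_a$ kills $SP(m)$, whence $SP(m)=0$. Transposing gives the Serre
relations for the $E_a$. Finally, a non-zero submodule contains a
non-zero vector killed by all $E_a$. Hence it contains $\vac$ and equals
$V$.

(ii) The map is well defined because $F_a\vac=P(u_{a,1-a})=
F_{\theta(a)}\vac$, and it is onto. Grade its source by giving $F_a$ the
weight $-\al_a-\al_{\theta(a)}$. Each weight space is the cokernel of a
finite matrix with entries in $\A$, so its dimension is at most that of
the cokernel at $q=1$.

At $q=1$ we obtain $U(\mathfrak n)/U(\mathfrak n)\mathfrak k$. Here
$\mathfrak n$ is the Lie algebra spanned by the matrix units $e_{ac}$ in
position $(a,-c)$, $a+c>0$, with $F_a=e_{a,1-a}$. The subalgebra
$\mathfrak k$ is generated by the $y_{a,1-a}$, where
$y_{ac}=e_{ac}-e_{ca}$. For $a<c$ and $a+c>1$ we have
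$[y_{a,1-a},y_{a-1,c}]=y_{ac}$, so $\mathfrak k$ contains every
$y_{ac}$. By the PBW theorem, the quotient is spanned by ordered
monomials in the $e_{ac}$ with $a\le c$. These are indexed by $\Mt$,
compatibly with weights, so our map is injective.

The bar involution of $U_q^-$ preserves the left ideal, and therefore
descends to $\Vt$.
\end{proof}

\section{Crystal basis of $\Vt$}

\subsection{The crystal $\Mt$}\label{ss:comb}
Fix $a$. The elements of $\Cl=\{c\ge1-a\mid c\ne a-1\}$ are called
\emph{blocks}. An arrow of type $(a,c)$ lies in block $c$, except that
type $(a,a-1)$ lies in block $a$. Block $a$ exists only if $a\ge1$, and
then $p=p(m)\in\{0,1\}$ denotes the parity of $m_{a-1,a}$. Put
\[
(k_c,l_c)=
\begin{cases}
(m_{ac},\,m_{a-1,c})&\text{if }c\ne a,\\
(m_{aa}+p,\,m_{a-1,a-1}+p)&\text{if }c=a,
\end{cases}
\]
with $m_{a-1,1-a}=\infty$. So $l_c=\infty$ for the smallest block.

An arrow is \emph{irregular} if it has type $(a,a)$ and starts at $p=0$,
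or has type $(a,a-1)$ and starts at $p=1$. All other arrows of types
$(a,c)$ are \emph{regular}. A regular arrow in block $c$ replaces
$(k_c,l_c)$ by $(k_c+1,l_c-1)$ and fixes the other pairs. There is one
such arrow out of $m$ if $l_c>0$, and one into $m$ if $k_c>0$; otherwise
there is none. Set
\[
A_c(m)=k_c+\sum_{d\in\Cl,\ d>c}(k_d-l_d)=k_c-H_{ac}(m),\qquad
\eps_a(m)=\max_{c\in\Cl}A_c(m).
\]
Since $A_c(m)=0$ for $c\gg0$, we have $\eps_a(m)\ge0$. A block $c$ is
\emph{maximal for $m$} if $A_c(m)=\eps_a(m)$.

\begin{dfn}
$\tF_am$ is the target of the regular arrow out of $m$ in the smallest
maximal block. If $\eps_a(m)>0$, then $\tE_am$ is the source of the
regular arrow into $m$ in the largest maximal block. Otherwise $\tE_am$
is undefined, and we put $P(\tE_am)=0$.
\end{dfn}

This is the signature rule for the word
$\prod(-)^{k_c}(+)^{l_c}$, with $c$ decreasing. It is the crystal
structure of \cite[\S\,4.1]{EK2}.

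\begin{lem}\label{lem:comb}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item $\tF_a$ is a bijection from $\Mt$ onto $\{m\mid\eps_a(m)>0\}$,
with inverse $\tE_a$, and it raises $\eps_a$ by $1$.
\item If a regular arrow $m\to m'$ lies in a block that is maximal for
both $m$ and $m'$, then $m'=\tF_am$.
\item Every $m$ is obtained from the zero matrix by applying operators
$\tF_a$, $a\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For consecutive blocks $c>d$ we have $A_d-A_c=k_d-l_c$. So $l>0$ in the
smallest maximal block and, if $\eps_a>0$, $k>0$ in the largest one.
Thus the required arrows exist.

A regular arrow $m\to m'$ in block $c$ raises $A_d$ by $0$, $1$, $2$ for
$d>c$, $d=c$, $d<c$ respectively. Therefore three statements are
equivalent: $c$ is the smallest maximal block for $m$; it is the largest
maximal block for $m'$; it is maximal for both. This proves (i) and (ii).

For (iii), let $m\ne0$ and let $a$ be the index of its first non-zero
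row. For the smallest block $c$ we get $A_c(m)=r_a>0$. So $m$ is in the
image of $\tF_a$, and we conclude by induction on $|m|$.
\end{proof}

\subsection{A criterion for orthogonal bases}
Let $W,E,F$ be as in \S\,\ref{ss:boson}. Suppose that $E$ and $F$ are
transposes for a symmetric form having a homogeneous orthogonal basis
$\{P(b)\}_{b\in B}$, $B=\bigsqcup B_r$, with $(P(b),P(b))\sim1$. Let
$\sigma\colon B\to B$ be injective with $\sigma B_r\subset B_{r+1}$, and
put $\eps(b)=\max\{k\mid b\in\sigma^kB\}$.

For each $r$ form a graph on $B_r\sqcup B_{r+1}$. Join $b\in B_r$ to
$b'\in B_{r+1}$ if the coefficient $F_{bb'}$ of $P(b')$ in $FP(b)$ is
non-zero, and give this edge the \emph{weight} $w=-\ord F_{bb'}$. The
\emph{level} of a vertex is $\ell(b)=\eps(b)$ on $B_r$ and
$\ell(b')=\eps(b')-1$ on $B_{r+1}$. An edge $\{x,y\}$ is
\emph{$k$-small at $x$} if
\[
w<k\qquad\text{or}\qquad w=k<\ell(y).
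\]

\begin{thm}\label{th:criterion}
Assume the following for every $r$.
\begin{enumerate}[{\rm(a)}]
\item $F_{b,\sigma b}\sim q^{-\eps(b)}$ for all $b\in B_r$.
\item Every edge at a vertex $x$ is $(\ell(x)+1)$-small at $x$.
\item Every edge $\{b,\sigma b\}$ has an end $x$ at which all the other
edges are $\ell(x)$-small.
\end{enumerate}
Then $L=\bigoplus\A_0P(b)$ is stable under $\tE$ and $\tF$. Modulo $qL$
we have $\tF P(b)\equiv P(\sigma b)$ and $\tE P(\sigma b)\equiv P(b)$,
and $\tE P(b)\equiv0$ if $\eps(b)=0$.
\end{thm}

\begin{proof}
Fix $r$ and put $S_k=W_r\cap F^{(k)}\Ker E$. By \eqref{eq:boson}, the
$S_k$ are mutually orthogonal, and so are the $\tF S_k$. Moreover
\begin{equation}\label{eq:dim}
\dim S_k=\dim W_{r-k}-\dim W_{r-k-1}=\#\{b\in B_r\mid\eps(b)=k\}.
\end{equation}
We prove the following by descending induction on $k\ge0$; it is vacuous
for $k\gg0$.
\begin{itemize}
\item[$(*_k)$] For each $b\in B_r$ of level $k$ there is $v_b\in S_k$
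with $v_b\in P(b)+qL$ and $\tF v_b\in P(\sigma b)+qL$.
\end{itemize}

Let $\Lambda=\{v\in S_k\mid v,\tF v\in L\}$, a free $\A_0$-module of
rank $\dim S_k$. Take $v\in\Lambda$, and let $z_x\in\A_0$
$(x\in B_r\sqcup B_{r+1})$ be the coordinates of $v$ and $\tF v$. We have
$Fv=[k+1]\tF v$ and $E\tF v=q^{-k}v$, and the coefficients of $E$ are
$\sim$ the transposed coefficients of $F$. So at every vertex $x$,
\begin{equation}\label{eq:eigen}
z_x=\sum_{y\text{ adjacent to }x}\gamma_{xy}z_y,\qquad
\ord\gamma_{xy}=k-w(x,y).
\end{equation}
By (a), $\gamma_{xy}\sim1$ if $\{x,y\}=\{b,\sigma b\}$ with $\eps(b)=k$.

\emph{Levels above $k$.} If $\ell(y)=j>k$, then $(*_j)$ shows that $P(y)$
is congruent modulo $qL$ to a vector of $S_j$ or of $\tF S_j$. By
orthogonality, $z_y\in q\A_0$. Consequently an edge that is $k$-small at
$x$ contributes an element of $q\A_0$ to \eqref{eq:eigen}.

\emph{Levels below $k$.} If $\ell(x)<k$, all edges at $x$ are $k$-small
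by (b). So $z_x\in q\A_0$.

\emph{Level $k$.} If $\eps(b)=k$, equation \eqref{eq:eigen} at the end
given by (c) yields $z_b\equiv z_{\sigma b}\bmod q\A_0$.

Thus $v\equiv\sum z_bP(b)$ and $\tF v\equiv\sum z_bP(\sigma b)$ modulo
$qL$, where $b$ runs over the elements of $B_r$ of level $k$. In
particular, the map $v\mapsto(z_b\bmod q)_b$ is injective on
$\Lambda/q\Lambda$. By \eqref{eq:dim} it is onto, which proves $(*_k)$.

By Nakayama's lemma, the $v_b$ $(b\in B)$ form an $\A_0$-basis of $L$.
So do the $\tF v_b$ together with the $v_b$ for which $\eps(b)=0$. Apply
$\tF$ to the first basis and $\tE$ to the second.
\end{proof}

\subsection{Orders of the coefficients}
We apply the criterion to $F_a$, with $\sigma=\tF_a$ and with $W_r$ the
subspace of $V$ of weight $\mu-r(\al_a+\al_{\theta(a)})$, for any $\mu$.
By Lemma~\ref{lem:comb}, $\eps=\eps_a$. The edges are the arrows. The
coefficient of an arrow $m\to m'$ of type $(a,c)$ is $\sim q^{-w}$,
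where
\[
w=m'_{ac}-1-H_{ac}(m).
\]
Put $\ell_c=A_c$ on $B_r$ and $\ell_c=A_c-1$ on $B_{r+1}$, so that
$\ell=\max_c\ell_c$.

\begin{lem}\label{lem:orders}
A regular arrow in block $c$ has $\ell_c=w$ at both ends. An irregular
arrow has $\ell_a=w-1$ at its end with $p=0$, and $\ell_a=w+1$ at its end
with $p=1$.
\end{lem}

\begin{proof}
This is immediate outside block $a$. In block $a$, put
$s=m_{aa}-H_{aa}(m)$. Then $\ell_a(m)=s+p(m)$ and $p(m')=1-p(m)$. For
type $(a,a)$ we have $w=s+1$ and $\ell_a(m')=s+1+p(m')$. For type
$(a,a-1)$ we have $w=s$ and $\ell_a(m')=s-1+p(m')$.
\end{proof}

\begin{thm}\label{th:crystal}
We have $\Lt=\bigoplus_{m\in\Mt}\A_0P_\theta(m)\vac$, and this lattice
is stable under all $\tE_a$, $\tF_a$. The set $\Bz$ consists of the
classes of the vectors $P_\theta(m)\vac=P(m)$, and
\[
\tF_aP(m)\equiv P(\tF_am),\qquad\tE_aP(m)\equiv P(\tE_am)
\qquad\bmod q\Lt.
\]
Hence $(\Lt,\Bz)$ is a crystal basis of $\Vt$, with crystal $\Mt$.
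\end{thm}

\begin{proof}
We check the hypotheses of Theorem~\ref{th:criterion} using
Lemma~\ref{lem:orders}. Condition (a) is clear. Consider an edge
$\{x,y\}$ of weight $w$.
\begin{itemize}
\item If it is regular, then $w\le\ell(x)$ and $w\le\ell(y)$. It is
$\ell(x)$-small at $x$ unless $w=\ell(x)=\ell(y)$. In that case it has
the form $\{b,\sigma b\}$ by Lemma~\ref{lem:comb}\,(ii).
\item If it is irregular and $p(x)=1$, then $w<\ell(x)$.
\item If it is irregular and $p(x)=0$, then $w=\ell_a(x)+1<\ell(y)$. So
it is $(\ell_a(x)+1)$-small at $x$.
\end{itemize}
This proves (b), and also (c) when $a\le0$. For $a\ge1$, it remains to
find an end $x$ of $\{b,\sigma b\}$ with $p(x)=1$ or
$\ell_a(x)<\ell(x)$. If the edge lies in block $a$, one end has $p=1$.
Otherwise it raises $A_a$ by $0$ or $2$. Then $\ell_a$ takes different
values at the two ends while $\ell$ takes the same value, so
$\ell_a<\ell$ at one of them.

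The criterion now gives stability and the congruences for
$L=\bigoplus\A_0P(m)$. In particular $\Lt\subset L$.
Lemma~\ref{lem:comb}\,(iii) gives $L=\Lt+qL$, so $L=\Lt$ by Nakayama's
lemma in each weight space. The remaining assertions follow from
Lemma~\ref{lem:comb}.
\end{proof}

\section{Global basis of $\Vt$}

\subsection{Divided powers}
Put $\{n\}=q^{n-1}[n]=1+q^2+\dots+q^{2n-2}$. We use the following
extension of the $q$-binomial theorem.

\begin{lem}\label{lem:binom}
If $xy=q^2yx+z$, $xz=q^4zx$ and $zy=q^4yz$, then
\[
\frac{(x+y)^k}{\{k\}!}=\sum_{i+2t+j=k}\frac{y^i}{\{i\}!}\cdot
\frac{z^t}{\{2\}\{4\}\cdots\{2t\}}\cdot\frac{x^j}{\{j\}!}.
\]
\end{lem}

\begin{proof}
We have $xy^i=q^{2i}y^ix+q^{2i-2}\{i\}y^{i-1}z$. Multiply the sum for
$k-1$ on the left by $x+y$. The term indexed by $(i,t,j)$ then appears
with coefficient $\{i\}+q^{2i}\{2t\}+q^{2i+4t}\{j\}=\{k\}$.
\end{proof}

\begin{prop}\label{prop:int}
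$\bigoplus_m\A P(m)$ is stable under every $F_a^{(k)}$.
\end{prop}

\begin{proof}
By \eqref{eq:shift}, $F_{a,c}F_{a,d}=q^2F_{a,d}F_{a,c}$ for $c>d$ and
$(c,d)\ne(a,a-1)$. For $c\in\Cl$ let $G_c$ be the part of $F_a$ in block
$c$. Lemma~\ref{lem:binom} with $z=0$ gives
\begin{equation}\label{eq:blocks}
\frac{F_a^k}{\{k\}!}=\sum_{\sum j_c=k}\ \prod_{c\text{ increasing}}
\frac{G_c^{\,j_c}}{\{j_c\}!}.
\end{equation}
For $c\ne a$, the coefficients of $F_{a,c}^j/\{j\}!$ are Gaussian
binomials times powers of $q$. It remains to treat $G_a=x+y$, where
$x=F_{a,a}$ and $y=F_{a,a-1}$. Put
\[
z=X_{aa}D_{a-1,a-1}\,q^{2H_{aa}+2N_{a-1,a}-N_{aa}}.
\]
Since $[n+1]-q^{-1}[n]=q^n$, we have $xy-q^2yx=z$. Comparing powers of
$q$ gives $xz=q^4zx$ and $zy=q^4yz$. So Lemma~\ref{lem:binom} applies.
Its factor $y^i/\{i\}!$ was treated above. Up to powers of $q$, the other
two factors have the coefficients
\[
\frac{[n+2][n+4]\cdots[n+2t]}{[2][4]\cdots[2t]},\qquad
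\frac{[n+2][n+4]\cdots[n+2j]}{[j]!},
\]
where $n$ is a diagonal entry, hence even. The first is a Gaussian
binomial in $q^2$. The second is such a binomial times
$\prod_{s=1}^j(q^s+q^{-s})$.
\end{proof}

\subsection{Triangular monomials}
List the positions $(a,c)$, $a\le c$, by decreasing $c$ and then by
decreasing $a$. Write $m'<m$ if $m'$ has the smaller entry at the first
position where the two matrices differ. This is the crystal ordering of
\cite{EK2}. It is total and invariant under translation.

\begin{prop}\label{prop:mono}
For each $m\in\Mt$ there is a product $M(m)$ of divided powers
$F_a^{(k)}$ such that
\[
M(m)\vac\in P(m)+\sum_{m'<m}\A P(m').
\]
Consequently $\Vt_\A=\bigoplus_m\A P(m)$.
\end{prop}

\begin{proof}
We use induction on $|m|$, starting from $M(0)=1$. Let $c$ be the index
of the last non-zero column of $m$. In each of the two cases below we
define $a$, $k$ and a matrix $\Delta$, and put $m^-=m-\Delta\in\Mt$. We
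show that, for $m'\le m^-$, every $P(m'')$ occurring in
$F_a^{(k)}P(m')$ has $m''<m$ or $m''=m'+\Delta$. We also show that $P(m)$
has coefficient $1$ in $F_a^{(k)}P(m^-)$. By
Proposition~\ref{prop:int}, $M(m)=F_a^{(k)}M(m^-)$ then has the required
property. In both cases $m'$ and $m''$ vanish beyond column $c$.

\smallskip\noindent
\textbf{Case 1: $m_{ac}\ne0$ for some $a<c$.} Take the largest such $a$,
and put $k=m_{ac}$ and $\Delta=k(u_{ac}-u_{a-1,c})$. The operator $F_a$
does not change the entries $(b,c)$ with $a<b\le c$. So $m''<m$ if
$m'_{cc}<m_{cc}$. Otherwise $m'_{cc}=m_{cc}$, and $m'_{bc}=0$ for
$a\le b<c$. Then $m''_{ac}\le k$, with equality only if all $k$ arrows
have type $(a,c)$, that is, $m''=m'+\Delta$. For $m'=m^-$ the coefficient
of this term is $[k]!/[k]!=1$.

\smallskip\noindent
\textbf{Case 2: $m_{cc}$ is the only non-zero entry of column $c$.} Put
$a=c$, $k=m_{cc}=2t$ and $\Delta=t(u_{cc}-u_{c-1,c-1})$. Row $c$ of $m'$
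is zero, and each arrow raises its sum by $1$. So $m''_{cc}\le k$, with
equality only for $m''=m'+\Delta$. In \eqref{eq:blocks} and
Lemma~\ref{lem:binom}, this term comes from $z^t$ alone. For $m'=m^-$
its coefficient is
\[
\frac{\{2t\}!}{[2t]!}\prod_{s=1}^t\frac{q^{2-2s}[2s]}{\{2s\}}
=q^{t(2t-1)}\prod_{s=1}^tq^{3-4s}=1.
\]

Weight spaces are finite-dimensional, so triangularity gives
$P(m)\in\Vt_\A$. The opposite inclusion is Proposition~\ref{prop:int}.
\end{proof}

\subsection{Construction of the global basis}

\begin{thm}\label{th:global}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item For each $m\in\Mt$ there is a unique bar-invariant
$\Gl(m)\in\Lt\cap\Vt_\A$ congruent to $P_\theta(m)\vac$ modulo $q\Lt$.
\item $\Gl(m)\in P_\theta(m)\vac+\sum_{m'<m}q\Q[q]\,P_\theta(m')\vac$.
\item The $\Gl(m)$ form a basis of $\Vt_\A$ over $\A$, of $\Lt$ over
$\A_0$, and of $\Vt$ over $\K$.
\item $(\Lt,\overline{\Lt},\Vt_\A)$ is balanced, that is, the
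intersection of these three modules maps isomorphically onto $\Lt/q\Lt$.
\end{enumerate}
\end{thm}

\begin{proof}
We work in one weight space. Suppose that bar-invariant vectors
$\Gl(m')$ satisfying (ii) have been found for all $m'<m$. The vector
$M(m)\vac$ is bar-invariant. Every element of $\A$ is the sum of a
bar-invariant element and an element of $q\Q[q]$. So, running through the
$m'<m$ in decreasing order, we can subtract from $M(m)\vac$ a
bar-invariant $\A$-multiple of $\Gl(m')$ that brings the coefficient of
$P(m')$ into $q\Q[q]$. The result is a bar-invariant vector $\Gl(m)$
satisfying (ii).

Now (iii) follows from (ii), Theorem~\ref{th:crystal} and
Proposition~\ref{prop:mono}. It implies
\[
\Lt\cap\overline{\Lt}\cap\Vt_\A=\bigoplus_m\Q\,\Gl(m),
\]
which gives (iv) and the uniqueness in (i).
\end{proof}

\end{document}
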